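\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ord}{\mathbf{O}}
\newcommand{\Aff}{\mathrm{Aff}}

\begin{document}

\title[Zariski tuples with prescribed groups]{Zariski tuples of irreducible curves with prescribed fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H30 (14H20, 14H50, 14F35).}

\keywords{Plane curves; Fundamental group; Zariski tuples; Alexander polynomial; Branched coverings.}

\begin{abstract}
We prove that the fundamental groups of any finite collection of irreducible plane curves occur, up to a standard central cyclic extension, for irreducible curves with one and the same degree and singularities. In particular, any finite set of Alexander polynomials of irreducible curves is realized by a Zariski tuple. The construction creates ordinary points of high multiplicity. We show that high multiplicities cannot be avoided if meridians are to be preserved. The obstruction also gives, for every $m$, a finite monodromy that no branch curve with multiplicities at most $m$ can have.
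\end{abstract}

\maketitle

\section{Introduction}

Given a list $\Sigma$ of topological types of singularities, write $\mathcal{M}(\Sigma,d)$ for the moduli space of reduced plane curves of degree $d$ whose singularities are $\Sigma$. Any two irreducible curves in this space have homeomorphic regular neighbourhoods, but they need not be embedded in the same way. Irreducible curves $D_1,\ldots,D_k$ in $\mathcal{M}(\Sigma,d)$ form a \emph{Zariski $k$--tuple} (a \emph{Zariski pair} if $k=2$) when no two of the pairs $(\CP^2,D_i)$ are homeomorphic (cf.~\cite{A,ACT}). They then lie in $k$ different connected components of $\mathcal{M}(\Sigma,d)$.

The basic invariant of the embedding is the group
\[
G(C):=\pi_1(\CP^2\setminus C).
\]
Zariski \cite{Z1,Z3} discovered that it is not determined by the singularities: both $\ZZ/6\ZZ$ and $(\ZZ/2\ZZ)*(\ZZ/3\ZZ)$ occur for sextics with six cusps. These groups have different Alexander polynomials. Degtyarev \cite{D1} found Zariski pairs of irreducible sextics that this polynomial does not detect. Eyral and Oka \cite{EO} gave equations for one of them, and showed that its groups are $\ZZ/6\ZZ$ and $\mathbb{D}_{10}\times\ZZ/3\ZZ$, where $\mathbb{D}_{10}$ is dihedral of order $10$.

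Many more examples are known in higher degrees. There are infinite series of pairs, such as Shimada's \cite{S1}. There are also arbitrarily large tuples, of reducible or irreducible curves, obtained from dihedral coverings \cite{AT}, trigonal curves \cite{D2}, branch curves of surfaces \cite{LP} and triangular curves \cite{ACM}. In each case the groups belong to a particular family, dictated by the construction. The transformations of Oka \cite{O2}, Uluda\u{g} \cite{U} and Garber \cite{G} apply to arbitrary curves, but they produce a Zariski pair from curves that already have the same singularities.

These examples leave open the general question behind them: \emph{which groups can occur together in one moduli space?} The purpose of this paper is to show that, for irreducible curves and up to a cyclic centre, any groups that occur at all can occur together. We also show that this becomes false, for groups considered with their meridians, as soon as the multiplicities of the singular points are bounded.

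\section{Statement of the results}

All curves are reduced. We write $\Sigma(C)$ for the list of singularities of $C$, and $\Ord_d$ for the type of an ordinary point of multiplicity $d$.

Let $C$ be irreducible of degree $d$. Its meridians form one conjugacy class in $G=G(C)$, and the abelianization $\deg\colon G\to\ZZ/d\ZZ$ sends them to~$1$. Thus the group determines the degree. In order to compare curves of different degrees, we put
\begin{equation}\label{Gn}
G^{(n)}:=\bigl\{(g,j)\in G\times \ZZ/nd\ZZ\ ;\ \deg g\equiv j \bmod d\bigr\}.
\end{equation}
This is a central extension of $G$ by $\ZZ/n\ZZ$, and it is simply $G\times\ZZ/n\ZZ$ if $n$ is prime to $d$. We say that an irreducible curve $D$ of degree $nd$ \emph{carries the group of $C$} if there is an isomorphism $G(D)\simeq G^{(n)}$ that sends a meridian of $D$ to $(\xi,1)$, where $\xi$ is a meridian of $C$.

This relation is transitive. When it holds, $G(D)$ and $G(C)$ have the same commutator subgroup, with the same action of a meridian. Hence $C$ and $D$ have the same generic Alexander module and Alexander polynomial. By (\ref{cone}) below, the complements of their affine cones in $\CC^3$ have isomorphic fundamental groups.

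\begin{theorem}\label{main}
Let $C_1,\ldots,C_k$ be any irreducible plane curves, not necessarily distinct. There are irreducible curves $D_1,\ldots,D_k$, with the same degree and the same singularities, such that $D_i$ carries the group of $C_i$ for every $i$. If at most one of the groups $G(C_1),\ldots,G(C_k)$ is abelian, these curves form a Zariski $k$--tuple.

More precisely, suppose that the $C_i$ all have degree $d\geq2$, and that the list $\Sigma:=\Sigma(C_1)\oplus\cdots\oplus\Sigma(C_k)$ has $\sigma$ entries. Then, for every $n\geq16d^4k(\sigma+1)$, the curves $D_i$ can be found in
\[
\mathcal{M}\bigl(n^2\Ord_d\oplus kn\Sigma,\ nd\bigr).
\]
\end{theorem}

For example, take a smooth sextic, the non--abelian sextic of \cite{EO}, and Zariski's sextic with six cusps on a conic. For every large $n$ prime to $6$ we get a Zariski triple of degree $6n$ with groups
\[
\ZZ/6n\ZZ,\qquad \mathbb{D}_{10}\times\ZZ/3n\ZZ,\qquad \bigl((\ZZ/2\ZZ)*(\ZZ/3\ZZ)\bigr)\times\ZZ/n\ZZ .
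\]
The following consequences are immediate. For the first one, recall that curves of a given degree have only finitely many embedded topological types.

\begin{corollary}\label{cor}
\
\begin{enumerate}
\item For every $d$, there is a single equisingular moduli space whose members carry the groups of all irreducible curves of degree at most~$d$.
\item Any finite set of Alexander polynomials (or modules) of irreducible curves is the set of Alexander polynomials (or modules) of a Zariski tuple of irreducible curves.
\item If $C$ is irreducible and $G(C)$ is not abelian, there are arbitrarily large Zariski tuples all of whose members carry the group of $C$. In particular, these tuples are Alexander--equivalent.
\end{enumerate}
\end{corollary}

The curve $D_i$ is a pull--back of $C_i$ by a rational map. That a sufficiently general pull--back changes the group only by a central extension is a familiar principle (cf.~\cite{O2,S2,U,G}). Our observation is that a map of degree $n$ with many base points makes only $O(n)$ copies of each singular point, while it depends on about $n^2$ parameters. This leaves enough room to insert the singularities of all the other curves, at places where they have no effect on the group.

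The base points are responsible for the singularities $\Ord_d$, and one may ask whether these can be dispensed with. The next theorem gives an obstruction. Fix an element $\zeta$ of order $134=2\cdot67$ in the multiplicative group of the prime field $\FF_{269}$. Let $\Aff$ be the group of maps $x\mapsto\zeta^jx+b$ of this field; we call $\zeta^j$ the \emph{multiplier}. For a curve $D$, possibly reducible, consider the following conditions:
\begin{enumerate}
\item[$(\mathrm{S}_r)$] $G(D)$ maps onto the symmetric group $\mathfrak{S}_r$, and every meridian goes to a transposition;
\item[$(\mathrm{A})$] $G(D)$ maps onto $\Aff$, and every meridian goes to a map with multiplier $\zeta$.
\end{enumerate}

\begin{theorem}\label{obstruction}
Let $D$ and $D'$ be curves, possibly equal, with the same degree and the same singularities. If $D$ satisfies $(\mathrm{S}_r)$ and $D'$ satisfies $(\mathrm{A})$, then these curves have a point of multiplicity greater than $r/96$.
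\end{theorem}

\begin{corollary}\label{sharp}
For every positive multiple $d$ of $134$, there are irreducible curves $C_1$ and $C_2$ of degree $d$, with only double points, that have the following property. Any Zariski pair whose members carry the groups of $C_1$ and $C_2$ has a point of multiplicity greater than $d/192$.
\end{corollary}

Thus the multiplicity $d$ in Theorem \ref{main} is optimal up to a constant factor, and the theorem fails within the class of curves with simple singularities. Taking $D=D'$, we also obtain a non--existence theorem for branched coverings of the plane.

\begin{corollary}\label{finite}
For every $m\geq1$, there are a finite group $H$ and a conjugacy class $\mathfrak{c}$ generating $H$ with the following property. If $G(D)$ maps onto $H$ and all the meridians go into $\mathfrak{c}$, then $D$ has a point of multiplicity greater than $m$.
\end{corollary}

Every pair $(H,\mathfrak{c})$ is realized by a union of concurrent lines, so the conclusion can only concern the multiplicities. Note also that the local relations of double points do not by themselves restrict $(H,\mathfrak{c})$, since any two elements of a finite group satisfy the relation of a suitable point $\mathbf{A}_{2j-1}$.

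Theorem \ref{main} is proved in sections \ref{pullback} and \ref{tuple}. Theorem \ref{obstruction} and its corollaries are proved in section \ref{bounded}.

\section{Adding singularities without changing the group}\label{pullback}

Call a point $p$ of a curve $D$ \emph{essential} if, for every connected open neighbourhood $\mathcal{U}$ of $p$ in $\CP^2$, the image of $\pi_1(\mathcal{U}\setminus D)$ in $G(D)$ is non--abelian. This section is devoted to the following statement.

\begin{proposition}\label{insert}
Let $C$ be an irreducible curve of degree $d\geq2$. Let $n$, $s$ and $t$ be positive integers with $n>s$ and $n\geq2d^2t$. Let $\Xi$ be a list of at most $t^2$ singularities, each with Milnor number at most $(d-1)^2$. Then there is an irreducible curve $D$ of degree $nd$ such that:
\begin{enumerate}
\item $\Sigma(D)=n(n-s)\Ord_d\oplus ns\,\Sigma(C)\oplus\Xi$;
\item $D$ carries the group of $C$;
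\item if $G(C)$ is not abelian, then $D$ has exactly $n(n-s)$ essential points with $d$ branches.
\end{enumerate}
\end{proposition}

We first construct a surface $S$ in a threefold $T$, such that $T\setminus S$ has the required group. The curve $D$ is then cut out on $S$ by a copy of $\CP^2$ that has prescribed contact with $S$ at finitely many points and is otherwise generic.

\subsection*{The surface $S$}
Choose coordinates so that $(0\colon0\colon1)\notin C$. Then $C$ has an equation $F(w_0,w_1,w_2)=0$ which is monic in $w_2$. The discriminant of $F$ with respect to $w_2$ is a non--zero binary form. Let $\Lambda\subset\CP^1$ be its set of zeros.

On a second plane, with coordinates $X=(X_0\colon X_1\colon X_2)$, choose generic forms $u_0$ and $u_1$ of degree $s$. The curves $u_0=0$ and $u_1=0$ meet transversally, and the curves
\[
L_\lambda:=\{\lambda_1u_0=\lambda_0u_1\},\qquad\lambda=(\lambda_0\colon\lambda_1)\in\Lambda,
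\]
are smooth. Next choose a form $B$ of degree $n-s$ which defines a smooth curve and does not vanish at the common zeros of $u_0$ and $u_1$. Put
\[
U_0:=u_0B,\qquad U_1:=u_1B,\qquad Z:=\{B=0\}\cup\bigcup_{\lambda\in\Lambda}L_\lambda .
\]

Let $T$ be the total space of $\mathcal{O}_{\CP^2}(n)$, that is, the quotient of $(\CC^3\setminus\{0\})\times\CC$ by the action $\tau\cdot(X,a)=(\tau X,\tau^na)$ of $\CC^*$. Set
\[
S:=\bigl\{F(U_0(X),U_1(X),a)=0\bigr\}\subset T,\qquad V:=T\setminus S .
\]
The projection $S\to\CP^2$ is finite, and it is an unramified covering outside $Z$. The rational map $\psi:=(U_0\colon U_1\colon a)$ restricts to a morphism $V\to\CP^2\setminus C$.

\begin{lemma}\label{threefold}
There is an isomorphism $\pi_1(V)\simeq G(C)^{(n)}$ whose first component is $\psi_*$. It sends a meridian of $S$, taken at a point not lying over $Z$, to $(\xi,1)$, where $\xi$ is a meridian of $C$.
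\end{lemma}

We postpone the proof to the end of the section.

\subsection*{The singular locus of $S$}
Let $\Pi$ be the finite set of points of $S$ that lie over a singular point of $Z$ or over a common zero of $u_0$ and $u_1$. Over $\{B=0\}$, the equation of $S$ reduces to $a^d=0$. So the part of $S$ over this curve is
\[
E_0:=\{B=a=0\}.
\]
At a point of $E_0\setminus\Pi$, the ratio $(u_0\colon u_1)$ is defined and does not belong to $\Lambda$.

Now take a point of $S\setminus\Pi$ over some $L_\lambda$. There $B\neq0$, and $(u_0\colon u_1)$ is a submersion because $L_\lambda$ is smooth. Therefore $\psi$ is a submersion near this point, and $S=\psi^{-1}(C)$ is singular at it exactly when its image is a singular point $c=(c_0\colon c_1\colon c_2)$ of $C$. In that case the fibre $\psi^{-1}(c)$ is locally the smooth curve
\[
E_c:=\bigl\{X\in L_{(c_0\colon c_1)},\ a=c_2U_j(X)/c_j\bigr\},
\]
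where $j\in\{0,1\}$ is chosen with $c_j\neq0$.

Thus $S$ is smooth outside $\Pi$, $E_0$ and the curves $E_c$. These curves are disjoint outside $\Pi$, and they all lie over $Z$.

\subsection*{The curve $D$}
In the chart $X_2=1$, with coordinates $(x,y)$, choose a grid of $t^2$ distinct points $(x_i,y_j)$, $1\leq i,j\leq t$. After a generic translation, it does not meet $Z$. Put
\[
P:=\prod_{i=1}^t(X_0-x_iX_2)^{d^2},\qquad Q:=\prod_{j=1}^t(X_1-y_jX_2)^{d^2}.
\]
The common zeros of $P$ and $Q$ in $\CP^2$ are the points of the grid.

At each point $p$ of the grid, choose a local sheet $a=\alpha_p(x,y)$ of $S$. Choose also a holomorphic germ $h_p$ vanishing at $p$, in such a way that some of the germs $h_p$ define the singularities listed in $\Xi$ and the others have non--zero differential. The algebra $\CC[x,y]/(P,Q)$ is the product of its local algebras at the points of the grid. It is spanned by the monomials $x^iy^j$ with $i,j<d^2t$. As $n\geq2d^2t$, there is a form $A_0$ of degree $n$ such that
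\begin{equation}\label{jets}
A_0\equiv\alpha_p+h_p \mod (P,Q)
\end{equation}
near every point $p$ of the grid.

Let $J$ be the space of forms of degree $n$ in the ideal $(P,Q)$. We take a generic form $A$ in $A_0+J$, and we define
\[
D:=\bigl\{F(u_0B,\,u_1B,\,A)=0\bigr\}\subset\CP^2 .
\]
Projection identifies the graph $\Gamma:=\{a=A(X)\}\subset T$ with $\CP^2$, and $\Gamma\cap S$ with $D$. The graph $\Gamma$ is a generic member of the linear system $\mathcal{L}$ on $T$ spanned by $a-A_0$ and $J$. The base points of $\mathcal{L}$ are the points $(p,\alpha_p(p))$, with $p$ in the grid. They belong to $S$, and they do not lie over $Z$.

\subsection*{The singularities of $D$}
By Bertini's theorem, $\Gamma$ misses $\Pi$ and is transversal to $E_0$ and to the curves $E_c$. It is also transversal to the smooth part of $S$, except possibly at the base points. So the singular points of $D$ are of three kinds.

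(a) The set $\Gamma\cap E_0$ consists of the $n(n-s)$ simple zeros of $A$ on the curve $B=0$. At such a point $p$, the functions $B$ and $A$ are local coordinates. The equation of $D$ has initial form $F(u_0(p)B,u_1(p)B,A)$. This form has $d$ distinct linear factors, since $(u_0(p)\colon u_1(p))\notin\Lambda$. Hence $p$ has type $\Ord_d$.

(b) For a singular point $c$ of $C$, the set $\Gamma\cap E_c$ consists of the $ns$ simple zeros of $A-c_2U_j/c_j$ on $L_{(c_0\colon c_1)}$. At each of them, $\Gamma$ is transversal to the fibre of the submersion $\psi$. So $\psi|_\Gamma$ is a local isomorphism, and the germ of $D$ is isomorphic to $(C,c)$.

(c) Near a point $p$ of the grid, $D$ is given by $A-\alpha_p=0$. By (\ref{jets}), this function agrees with $h_p$ up to terms of order at least $d^2$. A germ with Milnor number $\mu$ is determined, up to a change of coordinates, by its terms of order at most $\mu+1$ (cf.~\cite[\S I.2.2]{GLS}). As $d^2\geq(d-1)^2+2$, the germ $(D,p)$ is isomorphic to $\{h_p=0\}$.

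In particular, the equation of $D$ has isolated singularities. So $D$ is reduced of degree $nd$, and assertion (1) holds.

\subsection*{The group of $D$}
We use the Lefschetz theorem of Goresky and MacPherson \cite[Part II, \S\S1.1--1.2]{GM} in the following form. \emph{Let $M$ be a smooth connected variety of dimension at least $3$, and let $f\colon M\to\CP^N$ be a morphism with finite fibres, not necessarily proper. Then, for a generic hyperplane $H$, the inclusion $f^{-1}(H)\subset M$ induces an isomorphism of fundamental groups.}

Let $M$ be obtained from $V$ by removing the fibres over the grid. These have codimension $2$, so $\pi_1(M)\simeq\pi_1(V)$. The system $\mathcal{L}$ has no base point on $M$, and the morphism it defines is injective. Indeed, $J$ separates the points of $\CP^2$ outside the grid, because $n>\deg P=\deg Q$, and $a-A_0$ separates the points of each fibre.

Over the grid, $\Gamma$ passes through points of $S$. Hence $\Gamma\cap M=\Gamma\cap V\simeq\CP^2\setminus D$. The Lefschetz theorem and Lemma \ref{threefold} give
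\[
G(D)\simeq\pi_1(V)\simeq G(C)^{(n)} .
\]
The abelianization of this group is finite, so $D$ is irreducible. Since $D$ contains the grid, it is not contained in $Z$. A meridian of $D$ at a generic point is therefore a meridian of $S$ as in Lemma \ref{threefold}. This proves~(2).

\subsection*{The essential points of $D$}
Suppose that $G(C)$ is not abelian. The points (b) have fewer than $d$ branches, because an irreducible curve of degree $d\geq2$ has no point of multiplicity $d$. The points (c) are not essential. Indeed, they are smooth points of $S$, so they have neighbourhoods in $T$ in which the complement of $S$ has cyclic fundamental group.

Let $p$ be a point of kind (a), and let $\mathcal{U}$ be a small ball around it. The map
\[
\varphi:=\psi|_\Gamma=(u_0B\colon u_1B\colon A)
\]
extends holomorphically to the blow--up of $\mathcal{U}$ at $p$. It sends the exceptional curve isomorphically onto a line $\ell$ that meets $C$ in $d$ distinct points. Let $\mathcal{U}'$ be the inverse image of $\CP^2\setminus C$ in this blow--up. Since $\pi_1(\ell\setminus C)$ maps onto $G(C)$, so does $\pi_1(\mathcal{U}')$. Moreover, $\pi_1(\mathcal{U}\setminus D)$ maps onto $\pi_1(\mathcal{U}')$, because $\mathcal{U}\setminus D$ is the complement of a curve in $\mathcal{U}'$. Thus the composition
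\[
\pi_1(\mathcal{U}\setminus D)\longrightarrow G(D)\xrightarrow{\ \varphi_*\ }G(C)
\]
is onto, and $p$ is essential. This proves (3).

Only Lemma \ref{threefold} is left.

\begin{proof}[Proof of Lemma \ref{threefold}]
Put $W:=\CC^3\setminus\{F=0\}$. It is a principal $\CC^*$--bundle over $\CP^2\setminus C$. Hence $\pi_1(W)\to G(C)$ is onto, and its kernel is generated by the class $z$ of an orbit. The homomorphism $F_*\colon\pi_1(W)\to\pi_1(\CC^*)=\ZZ$ sends $z$ to $d$ and meridians to $1$. These two maps give an isomorphism
\begin{equation}\label{cone}
\pi_1(W)\simeq\bigl\{(g,j)\in G(C)\times\ZZ\ ;\ \deg g\equiv j\bmod d\bigr\},
\end{equation}
under which $z$ becomes $(1,d)$. Consequently $\pi_1(W)/\langle z^n\rangle\simeq G(C)^{(n)}$.

Define $\Psi\colon\CC^3\times\CC\to\CC^3$ by $\Psi(X,a):=(U_0(X),U_1(X),a)$, and put $\widehat V:=\Psi^{-1}(W)$. We claim that
\begin{equation}\label{Psi}
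\Psi_*\colon\pi_1(\widehat V)\longrightarrow\pi_1(W)\quad\text{is an isomorphism.}
\end{equation}

The polynomial $F\circ\Psi$ is monic in $a$. Hence $\pi_1(\widehat V)$ is generated by the loops in any line $\{X\}\times\CC$ on which this polynomial has $d$ distinct roots. Let us recall the reason, which is the easy half of the Zariski--van Kampen theorem. Every loop can be moved off the discriminant, and outside the discriminant the projection $\widehat V\to\CC^3$ is a fibre bundle. This bundle has a continuous section, obtained by taking $a$ real and larger than the moduli of all the roots. The section extends over $\CC^3$, so the loops in it are trivial in $\widehat V$.

The map $(U_0,U_1)\colon\CC^3\to\CC^2$ is a submersion at any common zero $X\neq0$ of $u_0$ and $u_1$. It therefore has a section $\gamma$ over a small ball $\Omega$ centred at $0\in\CC^2$. Put $W_\Omega:=W\cap(\Omega\times\CC)$. The composition
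\[
W_\Omega\xrightarrow{\ \gamma\times\mathrm{id}\ }\widehat V\xrightarrow{\ \Psi\ }W
\]
is the inclusion. It is a homotopy equivalence, since both spaces retract radially onto their intersection with a small sphere. By the previous paragraph, the first arrow is surjective on fundamental groups. So both arrows induce isomorphisms, and (\ref{Psi}) follows.

Removing the line $X=0$ from $\widehat V$ does not change its fundamental group, and what remains is a principal $\CC^*$--bundle over $V$. As $\Psi(\tau X,\tau^na)=\tau^n\Psi(X,a)$, the class of an orbit corresponds to $z^n$. Hence $\pi_1(V)\simeq\pi_1(W)/\langle z^n\rangle\simeq G(C)^{(n)}$, and the first component is $\psi_*$.

Finally, over a point $X\notin Z$, a meridian of $S$ is obtained by letting $a$ turn once around a simple root of $F(U_0(X),U_1(X),a)$. Its image under $\Psi$ is a meridian of $\{F=0\}$.
\end{proof}

\section{Construction of the Zariski tuples}\label{tuple}

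We now prove Theorem \ref{main}.

\subsection*{Reduction to a common degree}
A line can be replaced by a smooth conic, which carries its group. If $C_i$ has degree $d_i\geq2$, apply Proposition \ref{insert} with $s=t=1$ and $\Xi$ empty. It gives a curve carrying the group of $C_i$ whose degree is any large multiple of $d_i$. The group of this curve is abelian if and only if $G(C_i)$ is. By transitivity, we may thus assume that all the $C_i$ have the same degree $d\geq2$.

\subsection*{Matching the singularities}
Let $n\geq16d^4k(\sigma+1)$, and put $t:=\lfloor n/(2d^2)\rfloor$. Then $t\geq n/(4d^2)$, so that $t^2\geq kn(\sigma+1)$. For $1\leq i\leq k$, set
\[
\Xi_i:=ni\,\Ord_d\ \oplus\ (k-i)n\,\Sigma(C_i)\ \oplus\ \bigoplus_{j\neq i}kn\,\Sigma(C_j).
\]
This list has at most $kn(\sigma+1)$ entries. Each of them occurs on a curve of degree $d$, and so has Milnor number at most $(d-1)^2$. Let $D_i$ be the curve given by Proposition \ref{insert} for $C=C_i$, $s=i$ and $\Xi=\Xi_i$. It is irreducible of degree $nd$, it carries the group of $C_i$, and
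\[
\Sigma(D_i)=n(n-i)\Ord_d\oplus ni\,\Sigma(C_i)\oplus\Xi_i=n^2\Ord_d\oplus kn\Sigma .
\]

\subsection*{Distinguishing the embeddings}
A homeomorphism of pairs preserves the essential points and the number of branches at each point. The number of essential points of $D_i$ with $d$ branches is $n(n-i)>0$ if $G(C_i)$ is not abelian, and $0$ otherwise. If at most one of the groups is abelian, these $k$ numbers are distinct. This completes the proof of Theorem~\ref{main}.

\section{Curves with bounded multiplicities}\label{bounded}

Let $D$ be a curve of degree $N$, possibly reducible. For a singular point $p$, we denote by $m_p$, $b_p$, $\delta_p$ and $\mu_p$ its multiplicity, number of branches, delta invariant and Milnor number. Put
\[
e_p:=\mu_p+m_p-1=2\delta_p+m_p-b_p,\qquad N^*:=N(N-1)-\sum_pe_p .
\]
By Pl\"ucker's formula, $N^*$ is the class of $D$, so $N^*\geq0$. It depends only on the degree and the singularities. Let $\chi:=\sum(2g_i-2)$, where the $g_i$ are the geometric genera of the components of $D$. As $\chi=N(N-3)-2\sum\delta_p$, we have
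\begin{equation}\label{class}
N^*=\chi+2N-\sum_p(m_p-b_p).
\end{equation}

We shall see that $(\mathrm{S}_r)$ forces $N^*$ to be small, while $(\mathrm{A})$ forces it to be large when the multiplicities are bounded. On normal surfaces we use Mumford's intersection numbers \cite{M}, for which the Hodge index theorem holds.

\subsection*{The effect of a symmetric quotient}
For generic coverings, the argument below is due to Kulikov \cite{K}. We need it for arbitrary singularities.

\begin{lemma}\label{sym}
If $D$ satisfies $(\mathrm{S}_r)$, then $N\geq2r-2$ and $N^*<2N^2/r$.
\end{lemma}

\begin{proof}
Let $Y\to\CP^2$ be the associated normal covering of degree $r$. Let $H$ be the inverse image of a generic line, and let $R$ be the reduced ramification curve. The curve $H$ is connected and covers the line with $N$ simple branch points. So $N\geq2r-2$ by Hurwitz's formula.

The curve $R$ maps birationally onto $D$, and
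\[
K_Y=-3H+R,\qquad H^2=r,\qquad H\cdot R=N .
\]
The Hodge index theorem gives $R^2\leq N^2/r$.

Let $\rho\colon\widetilde Y\to Y$ be the minimal resolution, and $\widetilde R$ the strict transform of $R$. Write $\rho^*(K_Y+R)=K_{\widetilde Y}+\widetilde R+\Theta$ with $\Theta$ exceptional. Then $\Theta\cdot E\leq0$ for every exceptional curve $E$, so $\Theta$ is effective. Therefore
\[
\chi\leq(K_{\widetilde Y}+\widetilde R)\cdot\widetilde R\leq(K_Y+R)\cdot R=2R^2-3N .
\]
By (\ref{class}), we get $N^*\leq\chi+2N\leq2N^2/r-N$.
\end{proof}

\subsection*{The effect of an affine quotient}
For a singular point $p$ that is not a node, consider the shortest sequence of blow--ups over $p$ after which the total transform of $D$ has normal crossings. Put $w_p:=\sum_qm_q^2$, where $q$ runs over the centres of these blow--ups, and $m_q$ is the multiplicity of the strict transform at $q$.

\begin{lemma}\label{local}
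If $\mu_p\geq64$, then $2e_p-m_p^2\geq\frac34w_p$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of centres with $m_q=1$. Such a centre lies on a single branch. The strict transform of this branch is smooth there, but does not have normal crossings with the exceptional divisor. This never happens for a branch that is smooth at $p$.

Consider a branch of multiplicity $m'\geq2$. When its strict transform first becomes smooth, it meets the last exceptional curve with some multiplicity $m''$, where $2\leq m''\leq m'$. After $m''$ further blow--ups the crossing is normal. So the branch contributes at most $m'\leq2(m'-1)$ to $\nu$. Hence $\nu\leq2(m_p-b_p)$.

We have $\sum_qm_q(m_q-1)=2\delta_p$, and $m_q^2\leq2m_q(m_q-1)$ when $m_q\geq2$. Applying this inequality to the centres other than $p$, we find
\[
w_p\leq m_p^2+2\bigl(2\delta_p-m_p(m_p-1)\bigr)+\nu\leq2e_p-m_p^2+2m_p .
\]
On the other hand, $w_p\geq m_p^2$ and $w_p\geq2\delta_p\geq\mu_p\geq64$. Thus $w_p\geq8m_p$, and the lemma follows.
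\end{proof}

\begin{lemma}\label{aff}
If $D$ satisfies $(\mathrm{A})$, then $\sum_pm_p^2\leq\frac54N^2$.
\end{lemma}

\begin{proof}
Call a singular point \emph{active} if its local fundamental group has non--abelian image in $\Aff$.

We first check that $\mu_p\geq66$ at an active point. The local group is generated by meridians, and it is the semidirect product of the group of the Milnor fibre $\mathcal{F}$ by $\ZZ$. So $\pi_1(\mathcal{F})$ maps into the subgroup of translations, and it does so non--trivially. We get a non--zero homomorphism $H_1(\mathcal{F};\ZZ)\to\FF_{269}$, which the monodromy multiplies by $\zeta^{\pm1}$. By the monodromy theorem, the characteristic polynomial of the monodromy is a product of cyclotomic polynomials $\Phi_j$. One of them has a root of order $134$ in $\FF_{269}$. Then $134$ divides $j$, and $\mu_p\geq\deg\Phi_j\geq66$.

Next we show that
\begin{equation}\label{nori}
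\sum_{p\ \mathrm{active}}w_p\geq N^2 .
\end{equation}
This is a version for finite coverings of Nori's inequality \cite{N}. Let $Y_0\to\CP^2$ be the composition of the above blow--ups over the active points only. The strict transform $\widetilde D$ satisfies $\widetilde D^2=N^2-\sum_{p\ \mathrm{active}}w_p$. Let $Y\to Y_0$ be the normal Galois covering with group $\Aff$ given by $(\mathrm{A})$.

The inertia group of a curve of $Y$ lying over $\widetilde D$ is generated by a map with multiplier $\zeta$. So it is the stabilizer of a point $x\in\FF_{269}$. Let $R_x$ be the union of the curves over $\widetilde D$ with this inertia group. The pull--back of $\widetilde D$ is $134\sum_xR_x$, and $\Aff$ permutes the $R_x$ transitively.

At any point of $\widetilde D$, the local group of the complement of the total transform of $D$ has abelian image in $\Aff$. Hence the points of $Y$ over $\widetilde D$ have abelian stabilizers. Two maps with multiplier $\zeta$ and different fixed points do not commute, so the $R_x$ are pairwise disjoint. It follows that each $R_x^2$ is a positive multiple of $\widetilde D^2$. By the Hodge index theorem, two disjoint curves cannot both have positive self--intersection. Thus $\widetilde D^2\leq0$, which is (\ref{nori}).

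At every singular point, $2e_p\geq4\delta_p\geq2m_p(m_p-1)\geq m_p^2$. Using Lemma \ref{local} at the active points, and then (\ref{nori}) and $N^*\geq0$, we obtain
\[
\sum_pm_p^2\ \leq\ 2\sum_pe_p-\frac34\sum_{p\ \mathrm{active}}w_p\ \leq\ 2N^2-\frac34N^2 .\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{obstruction}}
We use Langer's orbifold Miyaoka--Yau inequality \cite[Theorem 0.3]{L}. For a plane curve it reads as follows. \emph{If $\alpha\leq1$ is rational, $\alpha N\geq3$, and $(\CP^2,\alpha D)$ is log canonical, then}
\[
(\alpha N-3)^2\leq3\Bigl(3+\alpha\chi+\sum_p\bigl(\alpha b_p-\alpha m_p+\tfrac14\alpha^2m_p^2\bigr)\Bigr).
\]
By (\ref{class}), this is equivalent to
\begin{equation}\label{langer}
N^2-\frac34\sum_pm_p^2\leq\frac{3N^*}{\alpha}.
\end{equation}

The curves $D$ and $D'$ of the theorem have the same $N$, the same $N^*$ and the same multiplicities. Let $m$ be the largest multiplicity of a point of $D$, and suppose that $m\leq r/96$. Take $\alpha:=1/m$. The divisor $\alpha D$ has multiplicity at most $1$ everywhere, so the pair is log canonical. Also $N\geq2r-2\geq3m$ by Lemma \ref{sym}. Thus (\ref{langer}) applies. Combining it with Lemma \ref{aff} for $D'$ and Lemma \ref{sym} for $D$, we get
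\[
\frac{N^2}{16}\leq3mN^*<\frac{6mN^2}{r}\leq\frac{N^2}{16}.
\]
This contradiction proves the theorem.

\subsection*{Proof of Corollary \ref{sharp}}
Write $d=134j$, and put $r:=67j+1$. Let $C_1$ be a generic plane section of the discriminant of binary forms of degree $r$. By Zariski \cite{Z2}, it is an irreducible curve of degree $2r-2=d$ with only nodes and cusps. Its group is the braid group of the sphere on $r$ strands, and the meridians are half--twists. So $C_1$ satisfies $(\mathrm{S}_r)$.

Let $C_2$ be the curve $f^2+g^{67}=0$, where $f$ and $g$ are generic forms of degrees $67j$ and $2j$ (cf.~Oka \cite{O1}). It is irreducible, and all its singular points have type $\mathbf{A}_{66}$. The function $f^2/(f^2+g^{67})$ maps $\CP^2\setminus C_2$ onto $\CC$, with connected generic fibre and with two fibres of multiplicities $2$ and $67$. It therefore induces a surjection
\[
G(C_2)\longrightarrow\bigl\langle\,\beta_1,\beta_2\mid\beta_1^2=\beta_2^{67}=1\,\bigr\rangle,
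\]
which sends a meridian to $(\beta_1\beta_2)^{-1}$. The element $-\zeta^{-1}$ has order $67$. So we may send $\beta_1$ to the map $x\mapsto1-x$, and $\beta_2$ to the map $x\mapsto-\zeta^{-1}x$. These two maps generate $\Aff$, and the meridians get the multiplier $\zeta$. So $C_2$ satisfies $(\mathrm{A})$.

A curve that carries the group of $C_1$ also satisfies $(\mathrm{S}_r)$, and a curve that carries the group of $C_2$ also satisfies $(\mathrm{A})$. As $r/96>d/192$, the corollary follows from Theorem \ref{obstruction}.

\subsection*{Proof of Corollary \ref{finite}}
Put $r:=96m$. Let $\mathfrak{c}\subset\mathfrak{S}_r\times\Aff$ be the set of pairs consisting of a transposition and a map with multiplier $\zeta$, and let $H$ be the subgroup it generates. Taking quotients of elements of $\mathfrak{c}$, we see that $H$ contains the product of the alternating group and the group of translations. This product acts transitively on $\mathfrak{c}$ by conjugation, so $\mathfrak{c}$ is a conjugacy class of $H$.

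If $G(D)$ maps onto $H$ and the meridians go into $\mathfrak{c}$, then $D$ satisfies both $(\mathrm{S}_r)$ and $(\mathrm{A})$. Theorem \ref{obstruction}, with $D'=D$, gives a point of multiplicity greater than $m$.

\begin{thebibliography}{99}

\bibitem{A} E. Artal Bartolo, \emph{Sur les couples de Zariski}, J. Algebraic Geom. \textbf{3} (1994), 223--247.

\bibitem{ACM} E. Artal Bartolo, J. I. Cogolludo-Agust\'{\i}n and J. Mart\'{\i}n-Morales, \emph{Triangular curves and cyclotomic Zariski tuples}, arXiv:1904.09305.

\bibitem{ACT} E. Artal Bartolo, J. I. Cogolludo-Agust\'{\i}n and H. Tokunaga, \emph{A survey on Zariski pairs}, Adv. Stud. Pure Math. \textbf{50} (2008), 1--100.

\bibitem{AT} E. Artal Bartolo and H. Tokunaga, \emph{Zariski $k$-plets of rational curve arrangements and dihedral covers}, Topology Appl. \textbf{142} (2004), 227--233.

\bibitem{D1} A. Degtyarev, \emph{Oka's conjecture on irreducible plane sextics}, J. London Math. Soc. (2) \textbf{78} (2008), 329--351.

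\bibitem{D2} A. Degtyarev, \emph{Zariski $k$-plets via dessins d'enfants}, Comment. Math. Helv. \textbf{84} (2009), 639--671.

\bibitem{EO} C. Eyral and M. Oka, \emph{Alexander-equivalent Zariski pairs of irreducible sextics}, arXiv:0811.2310.

\bibitem{G} D. Garber, \emph{Plane curves and their fundamental groups: generalizations of Uluda\u{g}'s construction}, Algebr. Geom. Topol. \textbf{3} (2003), 593--622.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, Berlin, 1988.

\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to singularities and deformations}, Springer, Berlin, 2007.

\bibitem{K} Vik. S. Kulikov, \emph{On Chisini's conjecture}, Izv. Math. \textbf{63} (1999), 1139--1170.

\bibitem{L} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. (3) \textbf{86} (2003), 358--396. Numbering as in arXiv:math/0012180.

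\bibitem{LP} M. L\"onne and M. Penegini, \emph{On Zariski multiplets of branch curves from surfaces isogenous to a product}, Michigan Math. J. \textbf{69} (2020).

\bibitem{M} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{9} (1961), 5--22.

\bibitem{N} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem{O1} M. Oka, \emph{Some plane curves whose complements have non-abelian fundamental groups}, Math. Ann. \textbf{218} (1975), 55--65.

\bibitem{O2} M. Oka, \emph{Two transforms of plane curves and their fundamental groups}, J. Math. Sci. Univ. Tokyo \textbf{3} (1996), 399--443.

\bibitem{S1} I. Shimada, \emph{A note on Zariski pairs}, Compositio Math. \textbf{104} (1996), 125--133.

\bibitem{S2} I. Shimada, \emph{Fundamental groups of complements to singular plane curves}, Amer. J. Math. \textbf{119} (1997), 127--157.

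\bibitem{U} A. M. Uluda\u{g}, \emph{More Zariski pairs and finite fundamental groups of curve complements}, Manuscripta Math. \textbf{106} (2001), 271--277.

\bibitem{Z1} O. Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. \textbf{51} (1929), 305--328.

\bibitem{Z2} O. Zariski, \emph{On the Poincar\'e group of rational plane curves}, Amer. J. Math. \textbf{58} (1936), 607--619.

\bibitem{Z3} O. Zariski, \emph{The topological discriminant group of a Riemann surface of genus $p$}, Amer. J. Math. \textbf{59} (1937), 335--358.

\end{thebibliography}

\end{document}
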